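\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\torus}{\mathbb T}
\newcommand{\dd}{\mathrm d}
\newcommand{\TT}{\mathsf T}
\newcommand{\II}{\mathsf I}
\newcommand{\FF}{\mathsf F}
\newcommand{\ee}{\mathsf e}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\fR}{\mathfrak R}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the far-field expansion of time-periodic
viscous flow around a translating rigid body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

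\begin{abstract}
We give a short proof of the asymptotic expansion, due to Eiter and Silvestre,
of the velocity and pressure of time-periodic Navier--Stokes flow around a
translating body. The wake is measured by a subadditive weight whose sublevel
sets have four-dimensional volume growth. With this weight, the optimal decay
of the velocity follows from one recursive inequality, and the remainder
estimates follow from elementary convolution bounds. Two examples show that the
original statement has to be corrected in one logarithmic factor and in the time
dependence of the pressure estimate. We prove the corrected statement, with a
sharper spatial bound for the pressure.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the far field of a viscous fluid that moves periodically in
time around a rigid body. The body translates with constant velocity
$\zeta\in\R^3\setminus\{0\}$. Seen from the body, the fluid fills a fixed
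exterior domain $\Omega\subset\R^3$ with boundary $\Sigma$, and its velocity $v$
and pressure $p$ solve
\begin{equation}\label{eq:ns}
\left\{
\begin{aligned}
\partial_t v-\nu\Delta v-\zeta\cdot\nabla v+v\cdot\nabla v+\nabla p&=f
  &&\text{in }\torus\times\Omega,\\
\nabla\cdot v&=0&&\text{in }\torus\times\Omega,\\
v&=v_b&&\text{on }\torus\times\Sigma,
\end{aligned}
\right.
\end{equation}
with $v$ vanishing at infinity. Here $\nu>0$ is the viscosity, and the time axis
$\torus=\R/\mathcal T\Z$ expresses that the force $f$, the boundary velocity
$v_b$ and the flow have period $\mathcal T>0$.

For steady flow, the far field has been understood since the work of Finn
\cite{Finn} and Babenko \cite{Babenko}; see also \cite{Farwig,Galdi}. To leading
order the velocity is given by the Oseen fundamental solution, and it decays
most slowly in a paraboloidal wake behind the body.

For time-periodic flow in the whole space, Galdi and Kyed \cite{GK} identified
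the leading term, and Eiter \cite{Eiter21} expanded the time mean and the
oscillatory part separately. Eiter and Silvestre \cite[Theorem 3.3]{ES} treated
\eqref{eq:ns} and found the additional terms generated by the flux through
$\Sigma$; for small data see also \cite{ES2}. Their proof starts from a decay
estimate for the Dirichlet integral and derives a weak pointwise rate as in
\cite{GK}. This rate is then raised by successive bootstrap arguments for the
two parts of $v$ and of $\nabla v$. These rest on the anisotropic convolution
estimates of \cite{KNP}, whose proofs distinguish many cases.

Our proof uses none of these steps. The usual wake weight is comparable to the
square of
\[
d(x)=\sqrt{1+|x|}+\dist(x,W),\qquad W=\{-\tau\zeta:\tau\ge0\}.
\]
The function $d$ satisfies the triangle inequality, and $\{d\le r\}$ has volume
$O(r^4)$. The Oseen kernel and its gradient are $O(d^{-2})$ and $O(d^{-3})$, so
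they behave like the Newtonian kernel and its gradient in four dimensions.
Convolution estimates then take a few lines. Moreover, the supremum $m(r)$ of
$|v|$ over $\{d\ge r\}$ obeys
\[
m(2r)\le Cr^{-2}+\tfrac18\,m(r)\qquad\text{for large }r,
\]
which gives the optimal anisotropic decay at once. Apart from standard
inequalities, we quote only the linear estimates of the fundamental solution and
the regularity theorem \cite{Eiter23} that underlies the statement in \cite{ES}.

That statement cannot be proved literally as printed. Besides a sign
convention, one logarithmic factor in it is too small ahead of the body, and its
pressure estimate is not uniform in time. We give counterexamples to these two
assertions and prove their corrected forms. All other estimates are obtained as
stated or in a stronger form.

Several ingredients are borrowed. The extension by zero in
Section~\ref{sec:linear} and the cut-off of the singular kernels in
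Section~\ref{sec:proofs} follow \cite{Silvestre,ES}. Lemma~\ref{lem:summ} is a
version of Galdi's perturbation argument \cite[Lemma X.6.1]{Galdi}. Recursive
inequalities for the supremum outside Euclidean balls are a classical tool, see
\cite{Babenko,GK,ES}, and Lemma~\ref{lem:conv} is a variant of known estimates
\cite{Farwig,KNP,Eiter21}. The simplification comes from carrying out these
arguments on the sublevel sets of $d$.

\emph{Structure of the paper.} Section~\ref{sec:notations} introduces the weight,
recalls the fundamental solutions and proves the convolution estimates. The
results are stated and compared with \cite{ES} in Section~\ref{sec:main}. In
Section~\ref{sec:linear} we represent the flow and expand the linear terms.
Section~\ref{sec:proofs} treats the nonlinear terms and the two examples.

\section{Notations and fundamental solutions}\label{sec:notations}

\subsection{Notations}

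We choose coordinates $x=(x_1,x')$ such that $\zeta=\lambda\ee_1$ with
$\lambda>0$, and we put
\[
\jb x=1+|x|,\qquad s_\zeta(x)=\tfrac\lambda2(|x|+x_1),\qquad
\log_+r=\max\{1,\log r\}.
\]
The boundary $\Sigma$ is of class $C^2$, and $0\notin\overline\Omega$. The unit
normal $n$ points out of $\Omega$, so that $\nabla\chi_\Omega=-n\delta_\Sigma$,
where $\chi_\Omega$ is the characteristic function and $\delta_\Sigma$ the
surface measure. We write
\[
\TT(v,p)=\nu(\nabla v+\nabla v^\top)-p\II,\qquad
\cL=\partial_t-\nu\Delta-\zeta\cdot\nabla .
\]
The torus carries the normalized measure, and $G=\torus\times\R^3$. A function
$h$ splits into its time mean $h_0=\int_\torus h\,\dd t$ and its purely periodic
part $h_\perp=h-h_0$. Convolution on $G$ is denoted by $*$, convolution in time
by $*_\torus$, and convolution in space at fixed time by $\star$. For matrix
fields, $(\nabla\Gamma*\FF)_i=\sum_{j,k}\partial_k\Gamma_{ij}*\FF_{kj}$.

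The relation $A\lesssim B$ means $A\le CB$, where $C$ may depend on the flow but
not on $t$, $x$ or $r$. We write $A\approx B$ if also $B\lesssim A$. Finally,
$\theta\in C_0^\infty(B_1)$ is a fixed function with $\theta=1$ on $B_{1/2}$, and
$\theta_\rho=\theta(\cdot/\rho)$.

\subsection{A subadditive weight for the wake}

\begin{lemma}\label{lem:d}
The function $d(x)=\jb x^{1/2}+\dist(x,W)\ge1$ has the following properties.
\begin{enumerate}
\item[(a)] $d(x+y)\le d(x)+d(y)$.
\item[(b)] $d(x)^2\approx\jb x(1+s_\zeta(x))$ and
$\jb x+|x'|^2\le d(x)^2\le4\jb x^2$. If $x_1\ge0$, then $d(x)\ge|x|$.
\item[(c)] For fixed $R\ge0$, the condition $|x-y|\le R+d(x)/4$ implies
$d(x)\lesssim d(y)$.
\item[(d)] For $r\ge1$ and fixed $a>4$,
\[
|\{d\le r\}|\lesssim r^4,\qquad
\int_{d\le r}d^{-4}\,\dd x\lesssim\log_+r,\qquad
\int_{d\ge r}d^{-a}\,\dd x\lesssim r^{4-a}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
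Both summands of $d$ are subadditive, the second because $W+W=W$. If $x_1\ge0$,
then $\dist(x,W)=|x|$. If $x_1<0$, then
$\dist(x,W)^2=|x'|^2=(|x|-x_1)(|x|+x_1)$. In both cases
$\dist(x,W)^2\approx|x|s_\zeta(x)$, which gives (b) since
$s_\zeta(x)\lesssim|x|$. In (c) we have
$d(x)\le d(y)+2\jb{x-y}\le d(y)+2+2R+d(x)/2$. Finally, $\{d\le r\}$ lies in the
cylinder $|x_1|\le r^2$, $|x'|\le r$, and the integrals in (d) are estimated by
summing over the sets $\{2^j\le d<2^{j+1}\}$.
\end{proof}

\subsection{Fundamental solutions}

Let $E(x)=1/(4\pi|x|)$ and $P=-\nabla E$. The time-periodic Oseen fundamental
solution $\Gamma=\Gamma_0+\Gamma_\perp$ is a tempered distribution on $G$ with
\begin{equation}\label{eq:fs}
\cL\Gamma+\nabla(\delta_\torus\otimes P)=\delta_G\II,\qquad\nabla\cdot\Gamma=0.
\end{equation}
Its time mean $\Gamma_0$ is the classical Oseen tensor. For $k=0,1,2$, fixed
$\varepsilon>0$ and $|x|\ge\varepsilon$,
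\begin{equation}\label{eq:fs.decay}
|\nabla^k\Gamma_0(x)|\lesssim d(x)^{-2-k},\qquad
\|\nabla^k\Gamma_\perp(\cdot,x)\|_{L^4(\torus)}\lesssim|x|^{-3-k}.
\end{equation}
Moreover, $|\nabla^k\Gamma_0(x)|\lesssim|x|^{-1-k}$ for $|x|\le1$ and $k=0,1$, and
\begin{equation}\label{eq:fs.per}
\Gamma_\perp\in L^{3/2}(G),\qquad\nabla\Gamma_\perp\in L^1(G)\cap L^{6/5}(G).
\end{equation}
For $\Gamma_0$ see \cite{Farwig} and \cite[Section VII.3]{Galdi}; we have only
rewritten the weight by Lemma~\ref{lem:d}(b). For $\Gamma_\perp$ see
\cite[Theorem 1.1]{EK}, where $\nu=1$; the general case follows by rescaling
time. By Lemma~\ref{lem:d}, these bounds imply
\begin{gather}
\Gamma_0\in L^{2,\infty}(\R^3)\cap L^{5/2}(\R^3),\qquad
\nabla\Gamma_0\in L^{7/5}(\R^3),\label{eq:fs.ste}\\
\|\nabla^k\Gamma(\cdot,x)\|_{L^4(\torus)}\lesssim d(x)^{-2-k}
\qquad(|x|\ge\varepsilon,\ k=0,1,2).\label{eq:fs.all}
\end{gather}

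\subsection{Anisotropic convolution estimates}

The next lemma will be applied to kernels on $G$, with $K(x)$ their
$L^1(\torus)$-norm at the point $x$.

\begin{lemma}\label{lem:conv}
Let $0\le K\in L^1_{\mathrm{loc}}(\R^3)$.
\begin{enumerate}
\item[(i)] If $0<a\le4$ and $K\lesssim d^{-a}$ outside $B_1$, then
\[
K\star d^{-4}\lesssim d^{-a}\log_+|x|,\qquad K\star d^{-5}\lesssim d^{-a}.
\]
\item[(ii)] If $K\lesssim|x|^{-4}$ outside $B_1$, and $\omega=\jb x^{-a}d^{-b}$
with $0\le b\le1$ and $0\le a\le4-b$, then $K\star\omega\lesssim\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $b\in\{4,5\}$ and $r=d(x)$. The region $|x-y|\le1$ contributes
$O(r^{-b})$ to $K\star d^{-b}(x)$ by Lemma~\ref{lem:d}(c). Let $m\le M$ be the
two numbers $d(y)$ and $d(x-y)$. Then $M\ge r/2$ by the triangle inequality, and
since $a\le b$,
\[
d(x-y)^{-a}d(y)^{-b}\le M^{-a}m^{-b}\lesssim\max\{r,m\}^{-a}m^{-b}.
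\]
The remaining integral is therefore at most a multiple of
$r^{-a}\int_{d\le r}d^{-b}+\int_{d\ge r}d^{-a-b}$, and Lemma~\ref{lem:d}(d)
applies.

(ii) Since $K\in L^1(\R^3)$, we may assume $|x|\ge2$. For $|y|\le|x|/2$ we have
$K(x-y)\lesssim\jb x^{-4}$ and
$\omega(y)\le\jb y^{-a-b/2}\le\jb x^{4-a-b}\jb y^{-7/2}$. This region contributes
$O(\jb x^{-a-b})=O(\omega(x))$. Now let $|y|>|x|/2$. Where $|x-y|\le d(x)/4$, we
have $\omega(y)\lesssim\omega(x)$ by Lemma~\ref{lem:d}(c). Elsewhere we use
$\omega(y)\lesssim\jb x^{-a}$ and
$\int_{|z|>d(x)/4}K\,\dd z\lesssim d(x)^{-1}\le d(x)^{-b}$.
\end{proof}

\section{Main results}\label{sec:main}

Let $f$ have bounded support and belong to $L^r(\torus\times\Omega)$ for all
$r<\infty$. As in \cite{ES}, weak solutions of \eqref{eq:ns} are taken in the
class
\begin{equation}\tag{W}\label{W}
\nabla v\in L^2(\torus\times\Omega),\qquad v_0\in L^6(\Omega),\qquad
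v_\perp\in L^\infty(\torus;L^2(\Omega)).
\end{equation}
We call such a solution \emph{regular} if \eqref{eq:ns} holds almost everywhere
with a locally integrable pressure $p$, and if for all $r,\rho\in(1,\infty)$
\begin{equation}\tag{R}\label{R}
v,\nabla v\in L^\infty(\torus\times\Omega),\qquad
\partial_tv,\nabla^2v,\nabla p\in L^r(\torus;L^{3/2}(\Omega\cap B_\rho)).
\end{equation}

This property gives a meaning to the stress on $\Sigma$ and says nothing about
decay. It is part of the conclusion of the regularity theorem
\cite[Theorem 1.3]{Eiter23}: if
$v_b\in C(\torus;C^2(\Sigma))\cap C^1(\torus;C(\Sigma))$, then a weak solution is
regular provided that, for some $\kappa,\varrho\in(1,\infty)$, either
\[
v_\perp\in L^\varrho(\torus;L^\kappa(\Omega)),\quad
\tfrac2\varrho+\tfrac3\kappa<1,
\qquad\text{or}\qquad
\nabla v_\perp\in L^\varrho(\torus;L^\kappa(\Omega)),\quad
\tfrac2\varrho+\tfrac3\kappa<2.
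\]
The expansion in \cite{ES} is stated for the strong solutions furnished by this
theorem, which is quoted there with $v_b$ in a parabolic trace class. Thus every
solution considered there is regular in our sense. We do not reprove the
regularity theorem, and we use none of its assertions on summability at
infinity. (Some of those require a constant flux, as the potential flow
$v=a(t)P(x)$ shows.)

The coefficients of the expansion are
\begin{gather*}
\cF(t)=\int_\Omega f\,\dd y
+\int_\Sigma\big[\TT(v,p)n+\big((\zeta-v_b)\cdot n\big)v_b\big]\,\dd S,\\
\Phi(t)=-\int_\Sigma v_b\cdot n\,\dd S,\qquad
\Psi(t)=-\int_\Sigma(v_b\cdot n)\,y\,\dd S.
\end{gather*}

\begin{theorem}\label{thm:main}
Let $v$ be a regular weak solution of \eqref{eq:ns}. Then
\begin{equation}\label{eq:exp.v}
v(t,x)=[\Gamma(\cdot,x)*_\torus\cF](t)+\Phi(t)P(x)-\Psi(t)\cdot\nabla P(x)
+\cR(t,x),
\end{equation}
where, on $\torus\times\Omega$,
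\begin{align}
|\cR_0(x)|&\lesssim\big[|x|(1+s_\zeta(x))\big]^{-3/2}\log_+|x|,\label{eq:R0}\\
|\nabla\cR_0(x)|&\lesssim\big[|x|(1+s_\zeta(x))\big]^{-2}\log_+|x|,\label{eq:dR0}\\
|\cR_\perp(t,x)|&\lesssim|x|^{-3},\label{eq:Rp}\\
|\nabla\cR_\perp(t,x)|&\lesssim|x|^{-7/2}(1+s_\zeta(x))^{-1/2}.\label{eq:dRp}
\end{align}
There are $p_\infty\in L^1(\torus)$ and $N\in\bigcap_{r<\infty}L^r(\torus)$ such
that
\begin{equation}\label{eq:exp.p}
p(t,x)=p_\infty(t)+\Phi'(t)E(x)+\big[\cF(t)+\zeta\Phi(t)+\Psi'(t)\big]\cdot P(x)
+\fR(t,x),
\end{equation}
where, for almost all $t$ and all $x$ outside a fixed ball,
\begin{equation}\label{eq:Rpres}
|\fR(t,x)|\lesssim|x|^{-2}(1+s_\zeta(x))^{-1}
+|x|^{-3}\big(\log_+|x|+N(t)\big).
\end{equation}
\end{theorem}

The decay rates of the velocity, and their improvement for constant flux, follow
directly.

\begin{cor}\label{cor:decay}
For $k=0,1$ we have $|\nabla^kv_0|\lesssim[|x|(1+s_\zeta)]^{-1-k/2}$ and
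$|\nabla^kv_\perp|\lesssim|x|^{-2-k}$. If $\Phi$ is constant, then
$|\nabla^kv_\perp|\lesssim|x|^{-3-k}$ and $|\nabla^k\cR_\perp|\lesssim|x|^{-4}$.
\end{cor}

Theorem~\ref{thm:main} differs from \cite[Theorem 3.3]{ES} in three places.

First, $\Phi$ and $\Psi$ are defined there without the minus signs. With $n$
oriented as the formula for $\cF$ requires, the minus signs are needed: for
$v=a(t)P(x)$ one has $\int_\Sigma v\cdot n\,\dd S=-a(t)$.

Second, \eqref{eq:dR0} is stated there with $\log_+(|x|/(1+s_\zeta))$ in place of
$\log_+|x|$. The two bounds are equivalent in every region
$1+s_\zeta\le|x|^{1-\varepsilon}$, and so in the wake. Ahead of the body, however,
the former would give $\nabla\cR_0=O(|x|^{-4})$, which is false.

Third, the pressure remainder is bounded there, for large $|x|$, by
\[
C|x|^{-2}\min\big\{1,\ (1+s_\zeta)^{-2}\log_+|x|+|x|^{-1}\log_+|x|
+(1+s_\zeta)^{-1}\big\}.
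\]
Estimate \eqref{eq:Rpres} implies this bound, even without the first term of the
sum and with $C$ independent of $t$, as soon as $\log_+|x|\ge N(t)$. The radius
from which it holds is independent of $t$ if $N$, given in \eqref{eq:N}, is
bounded. In general no such radius exists.

The following examples justify the last two changes. Both satisfy all
assumptions of \cite[Theorem 3.3]{ES}.

\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item[(a)] There is a smooth steady solution with
$|\cR_0(\tau\ee_1)|\gtrsim\tau^{-3}\log\tau$ for large $\tau$. In particular,
$|\nabla\cR_0(\tau\ee_1)|$ is not $o(\tau^{-4}\log\tau)$ as $\tau\to\infty$.
\item[(b)] There is a regular weak solution with
$\fR(\cdot,x)\notin L^\infty(\torus)$ for almost every $x\in\Omega$.
\end{enumerate}
\end{prop}

\section{The linear part of the flow}\label{sec:linear}

\subsection{Representation formulas}

Fix $R\ge1$ such that $B_R$ contains the body and the spatial support of $f$. Let
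$\eta$ be a smooth function that vanishes near $\R^3\setminus\Omega$ and equals
$1$ outside $B_R$. Adding a function of time to $p$ does not change $\cF$, so we
may assume that $p$ has mean zero over $\Omega\cap B_R$. Then
$\TT(v,p)n\in L^r(\torus;L^{3/2}(\Sigma))$ for all $r<\infty$, by \eqref{R} and
the trace theorem.

We regard $u=\eta v$ and $\FF=u\otimes u$ as functions on $G$. By \eqref{W} and
\eqref{R},
\begin{equation}\label{eq:u}
u\in L^6\cap L^\infty,\qquad u_\perp,\nabla u\in L^2\cap L^\infty,\qquad
\FF\in L^3\cap L^\infty,\qquad\nabla\FF\in L^{3/2}\cap L^\infty.
\end{equation}
The nonlinear parts of velocity and pressure are
\[
w=\Gamma*\nabla\cdot\FF,\qquad Q=P\star\nabla\cdot\FF.
\]
They satisfy
\begin{equation}\label{eq:w}
w=\nabla\Gamma*\FF,\quad\partial_jw=\partial_j\Gamma*\nabla\cdot\FF,\quad
\cL w+\nabla Q=\nabla\cdot\FF,\quad\nabla\cdot w=0.
\end{equation}
Indeed, the integrals converge by \eqref{eq:fs.per}, \eqref{eq:fs.ste},
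\eqref{eq:u} and $P\in L^1+L^2$. The identities hold for $\theta_\rho\FF$ in
place of $\FF$, and they persist as $\rho\to\infty$ because
$|\FF||\nabla\theta_\rho|\to0$ in $L^{3/2}\cap L^\infty$. The functions $w$ and
$\nabla w$ are sums of convolutions of $L^q$- and $L^{q'}$-functions with
$1<q<\infty$. Hence they are bounded and continuous and vanish at infinity.

The linear parts are generated by the measures
\begin{align*}
\mu&=\chi_\Omega f
+\big[\TT(v,p)n+\big((\zeta-v_b)\cdot n\big)v_b\big]\delta_\Sigma,\\
\sigma&=\nu\big[n\otimes v_b+v_b\otimes n-(v_b\cdot n)\II\big]\delta_\Sigma
-(1-\eta^2)\chi_\Omega\,v\otimes v,\\
g&=-(v_b\cdot n)\delta_\Sigma .
\end{align*}
These are supported in $\torus\times\overline{B_R}$. The densities of $\sigma$
and $g$ are bounded, and those of $\mu$ are in $L^{4/3}$. At time $t$, the total
masses of $\mu$, $g$ and $yg$ are $\cF(t)$, $\Phi(t)$ and $\Psi(t)$. We set
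\[
V=\Gamma*\mu+\nabla\Gamma*\sigma+P\star g,\qquad
\Pi=P\star(\mu+\nabla\cdot\sigma)+E\star\cL g.
\]

\begin{lemma}\label{lem:repr}
On $\torus\times\Omega$ we have $v=V-w$ and $p=p_\infty+\Pi-Q$, where $p_\infty$
is a distribution that depends only on $t$.
\end{lemma}

\begin{proof}
Let $\tilde v=\chi_\Omega v$ and $\tilde p=\chi_\Omega p$. From
$\nabla\chi_\Omega=-n\delta_\Sigma$ we get $\nabla\cdot\tilde v=g$ and
\begin{align*}
\TT(\tilde v,\tilde p)
&=\chi_\Omega\TT(v,p)-\nu(n\otimes v_b+v_b\otimes n)\delta_\Sigma,\\
-\nu\Delta\tilde v+\nabla\tilde p
&=-\nabla\cdot\TT(\tilde v,\tilde p)+\nu\nabla g,\\
\nabla\cdot\big((\tilde v-\zeta)\otimes\tilde v\big)
&=\chi_\Omega(v-\zeta)\cdot\nabla v+\big((\zeta-v_b)\cdot n\big)v_b\delta_\Sigma.
\end{align*}
Since $\nabla\cdot(\chi_\Omega\TT)=\chi_\Omega\nabla\cdot\TT-\TT n\,\delta_\Sigma$,
system \eqref{eq:ns} becomes
\[
\cL\tilde v+\nabla\tilde p=\mu+\nabla\cdot\sigma-\nabla\cdot\FF,\qquad
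\nabla\cdot\tilde v=g\qquad\text{in }G.
\]
The pair $(V-w,\Pi-Q)$ solves the same system. This follows from \eqref{eq:fs}
and \eqref{eq:w}, together with $\nabla\cdot(P\star g)=g$ and
$\cL(P\star g)=-\nabla(E\star\cL g)$. The difference $(z,\pi)$ of the two
solutions satisfies $\cL z+\nabla\pi=0$ and $\nabla\cdot z=0$, so that
$\Delta\pi=0$ and $\cL\Delta z=0$. The symbol of $\cL\Delta$ vanishes only at
$\xi=0$, and $z$ is tempered. Hence each Fourier coefficient of $z$ with respect
to $t$ is a polynomial in $x$. For large $|x|$, $z$ is the sum of $v\in L^6$ and a
function that vanishes at infinity. Thus $z=0$, and then $\nabla\pi=0$.
\end{proof}

\subsection{Expansion of the linear terms}

Let $\cR^V$ be the remainder in \eqref{eq:exp.v} with $V$ in place of $v$. Let
$\fR^\Pi$ be the remainder in \eqref{eq:exp.p} with $\Pi$ in place of
$p-p_\infty$. We put
\begin{equation}\label{eq:N}
N(t)=1+\|f(t)\|_{L^1(\Omega)}+\|\TT(v,p)(t)\|_{L^1(\Sigma)}
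+\|\partial_tv(t)\|_{L^1(\Omega\cap B_R)},
\end{equation}
so that $N\in L^r(\torus)$ for all $r<\infty$.

\begin{lemma}\label{lem:lin}
We have $|\Phi'|+|\Psi'|\lesssim N$, and for $|x|\ge2R$ and $k=0,1$,
\[
|\nabla^k\cR^V_0|\lesssim d^{-3-k},\qquad
|\nabla^k\cR^V_\perp|\lesssim|x|^{-4-k},\qquad
|\fR^\Pi|\lesssim N(t)|x|^{-3}.
\]
\end{lemma}

\begin{proof}
For $|y|\le R$ we have $|x-y|\approx|x|$ and $d(x-y)\approx d(x)$. Let $H$ be
$\Gamma_0$ or $\Gamma_\perp$. By the mean value theorem and H\"older's inequality
in time,
\[
\big|\nabla^k\big(H*\mu-H(\cdot,x)*_\torus\cF\big)\big|
+\big|\nabla^k(\nabla H*\sigma)\big|
\lesssim\sup_{|y|\le R}\|\nabla^{k+1}H(\cdot,x-y)\|_{L^4(\torus)}.
\]
Taylor's formula gives
$|\nabla^k(P\star g-\Phi P+\Psi\cdot\nabla P)|\lesssim|x|^{-4-k}$. The bounds for
$\cR^V$ now follow from \eqref{eq:fs.decay}.

For $|x|\ge2R$ we have $E\star\cL g=E\star\partial_tg+\zeta\cdot(P\star g)$, and
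the mean value theorem shows that
\[
P\star(\mu+\nabla\cdot\sigma)+\zeta\cdot(P\star g)
=(\cF+\zeta\Phi)\cdot P+O(N|x|^{-3}).
\]
For $\varphi\in C^1(\overline{B_R})$, the divergence theorem yields
$\int\varphi\,g(t)=-\int_\Omega v(t)\cdot\nabla((1-\eta)\varphi)\,\dd y$, and
hence
\[
\Big|\frac{\dd}{\dd t}\int\varphi\,g(t)\Big|\lesssim N(t)\|\varphi\|_{C^1}.
\]
The choices $\varphi=1$ and $\varphi=y_j$ bound $\Phi'$ and $\Psi'$. The choice
$\varphi(y)=E(x-y)-E(x)-y\cdot P(x)$, whose $C^1$-norm is $O(|x|^{-3})$, gives
$E\star\partial_tg=\Phi'E+\Psi'\cdot P+O(N|x|^{-3})$.
\end{proof}

The function $U=u+w$ and its gradient are bounded, and $U=V$ for $|x|\ge2R$ by
Lemma~\ref{lem:repr}. Lemma~\ref{lem:lin} and \eqref{eq:fs.decay} therefore give,
on all of $G$ and for $k=0,1$,
\begin{equation}\label{eq:U}
u=U-w,\qquad|\nabla^kU|\lesssim d^{-2-k},\qquad
|\nabla^kU_\perp|\lesssim\jb x^{-2-k}.
\end{equation}

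\section{Proofs of the main results}\label{sec:proofs}

We first improve the summability of $u$, and then pass in one step to the optimal
pointwise decay.

\begin{lemma}\label{lem:summ}
$u\in L^{8/3}(G)$.
\end{lemma}

\begin{proof}
By \eqref{eq:u}, only $u_0$ has to be considered. For $S\ge R$ let $\chi$ be the
characteristic function of $\R^3\setminus B_S$, and put
\[
Az=\Gamma_0\star(\chi\,z\cdot\nabla u_0),\qquad
h=(\nabla\cdot\FF)_0-\chi\,u_0\cdot\nabla u_0 .
\]
The time mean of \eqref{eq:U} reads $u_0+Au_0=U_0-\Gamma_0\star h$. The function
$h$ is bounded and equals $(u_\perp\cdot\nabla u_\perp)_0$ outside $B_S$, so
$h\in L^1\cap L^\infty$. Let $2<q<\infty$. Since $\Gamma_0\in L^{2,\infty}$, the
weak Young inequality shows that convolution with $\Gamma_0$ maps $L^{2q/(q+2)}$
boundedly into $L^q$. Consequently,
\[
U_0-\Gamma_0\star h\in L^q,\qquad
\|Az\|_q\le C_q\|\chi\nabla u_0\|_2\,\|z\|_q.
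\]
Choose $S$ so large that $A$ has norm at most $1/2$ on both $L^6$ and $L^{8/3}$.
As $u_0\in L^6$, we obtain $u_0=\sum_{j\ge0}(-A)^j(U_0-\Gamma_0\star h)$, and this
series converges in $L^{8/3}$ as well.
\end{proof}

\begin{lemma}\label{lem:decay}
$|u|\lesssim d^{-2}$.
\end{lemma}

\begin{proof}
Let $G_r=\torus\times\{d\ge r\}$ and $m(r)=\|u\|_{L^\infty(G_r)}$. Take $r\ge4$
and $d(x)\ge2r$, and split the integral $w(t,x)=\nabla\Gamma*(u\otimes u)(t,x)$ at
$d(y)=r$. If $d(y)<r$, then $d(x-y)\ge r$ by the triangle inequality, and in
particular $|x-y|\ge1$. By H\"older's inequality, \eqref{eq:fs.all} and
Lemma~\ref{lem:d}(d), this part is at most a multiple of
\[
\|\nabla\Gamma\|_{L^4(G_r)}\|u\|_{8/3}^2
\lesssim\Big(\int_{d\ge r}d^{-12}\,\dd y\Big)^{1/4}\lesssim r^{-2}.
\]
The part over $G_r$ is at most $\varepsilon(r)m(r)$, where
\[
\varepsilon(r)=C\big(\|\nabla\Gamma_0\|_{7/5}\|u\|_{L^{7/2}(G_r)}
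+\|\nabla\Gamma_\perp\|_{6/5}\|u\|_{L^6(G_r)}\big).
\]
Since $u\in L^{8/3}\cap L^\infty$, we have $\varepsilon(r)\le1/8$ for all $r$
beyond some $r_0\ge4$. With \eqref{eq:U} we arrive at
\[
(2r)^2m(2r)\le C+\tfrac12\,r^2m(r)\qquad(r\ge r_0).
\]
Thus $r^2m(r)$ is bounded along $r=2^jr_0$. The claim follows because $m$ is
bounded and nonincreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $\torus\times(\Omega\cap B_{2R})$, all terms of \eqref{eq:exp.v} and their
gradients are bounded. For $|x|\ge2R$ we have $\cR=\cR^V-w$ and $\fR=\fR^\Pi-Q$.
Moreover, $p_\infty=p-\Pi+Q$ is locally integrable there, so
$p_\infty\in L^1(\torus)$. In view of Lemmas~\ref{lem:lin} and~\ref{lem:d}(b), it
remains to show that
\begin{gather}
|w|\lesssim d^{-3}\log_+|x|,\qquad|\nabla w|\lesssim d^{-4}\log_+|x|,
\label{eq:goal1}\\
|w_\perp|\lesssim\jb x^{-3},\qquad|\nabla w_\perp|\lesssim\jb x^{-3}d^{-1},
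\label{eq:goal2}\\
|Q|\lesssim|x|^{-1}d^{-2}+|x|^{-3}\log_+|x|\qquad(|x|\ge2R).\label{eq:goal3}
\end{gather}

\emph{Proof of \eqref{eq:goal1}.} Lemma~\ref{lem:decay} gives
$|\FF|\lesssim d^{-4}$, so the bound for $w=\nabla\Gamma*\FF$ is
Lemma~\ref{lem:conv}(i) with $a=3$. For the gradient, integrate by parts away
from the singularity:
\[
\partial_jw=(\theta\,\partial_j\Gamma)*\nabla\cdot\FF
+\nabla\big((1-\theta)\partial_j\Gamma\big)*\FF.
\]
The first kernel is integrable and supported in $\torus\times B_1$. By
\eqref{eq:fs.all}, Lemma~\ref{lem:conv}(i) with $a=4$ applies to the second. Hence
\begin{equation}\label{eq:grad}
|\nabla w(t,x)|\lesssim d(x)^{-2}\|\nabla u\|_{L^\infty(\torus\times B_1(x))}
+d(x)^{-4}\log_+|x|.
\end{equation}
As $\nabla u$ is bounded, \eqref{eq:grad} and \eqref{eq:U} give
$|\nabla u|\lesssim d^{-2}$. Inserting this into \eqref{eq:grad} completes the
proof of \eqref{eq:goal1}. By \eqref{eq:U} we now also have
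\begin{equation}\label{eq:gradu}
|\nabla u|\lesssim d^{-3},\qquad|\nabla\FF|\lesssim d^{-5}.
\end{equation}

\emph{Proof of \eqref{eq:goal2}.} We have $w_\perp=\nabla\Gamma_\perp*\FF_\perp$
and $\partial_jw_\perp=\partial_j\Gamma_\perp*\nabla\cdot\FF_\perp$. By
Lemma~\ref{lem:conv}(ii), any bound of $\FF_\perp$ or $\nabla\FF_\perp$ by one of
the weights $\omega$ passes to $w_\perp$ or $\nabla w_\perp$, respectively. Since
$d^2\ge\jb x$, we know that $|\FF_\perp|\lesssim\jb x^{-2}$ and
$|\nabla\FF_\perp|\lesssim\jb x^{-5/2}$. Together with \eqref{eq:U}, this yields
$|u_\perp|\lesssim\jb x^{-2}$ and $|\nabla u_\perp|\lesssim\jb x^{-5/2}$. The
identity
\begin{equation}\label{eq:Fperp}
\FF_\perp=(u_0\otimes u_\perp+u_\perp\otimes u)_\perp
\end{equation}
then gives
\[
|\FF_\perp|\lesssim d^{-2}\jb x^{-2}\le\jb x^{-3},\qquad
|\nabla\FF_\perp|\lesssim d^{-3}\jb x^{-2}+d^{-2}\jb x^{-5/2}
\lesssim\jb x^{-3}d^{-1},
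\]
and \eqref{eq:goal2} follows.

\emph{Proof of \eqref{eq:goal3}.} Fix $x$, put $\rho=d(x)/4$, and write
\[
Q=(\theta_\rho P)\star\nabla\cdot\FF+\nabla\big((1-\theta_\rho)P\big)\star\FF.
\]
Since $\|\theta_\rho P\|_1\lesssim\rho$, the first term at $x$ is
$O(d(x)^{-4})=O(|x|^{-1}d(x)^{-2})$ by \eqref{eq:gradu} and Lemma~\ref{lem:d}(c).
The second is at most a multiple of $\int(d(x)+|x-y|)^{-3}d(y)^{-4}\,\dd y$. The
region $|y|\le|x|/2$ contributes $O(|x|^{-3}\log_+|x|)$ by Lemma~\ref{lem:d}(d).
Outside this region $d(y)^2\gtrsim|x|+|y'|^2$, so that
\begin{equation}\label{eq:fubini}
\begin{aligned}
\int_{|y|>|x|/2}\frac{d(y)^{-4}\,\dd y}{(d(x)+|x-y|)^3}
&\lesssim\int_\R\frac{\dd y_1}{(d(x)+|x_1-y_1|)^3}
\int_{\R^2}\frac{\dd y'}{(|x|+|y'|^2)^2}\\
&\lesssim d(x)^{-2}|x|^{-1}.
\end{aligned}
\end{equation}
This proves \eqref{eq:goal3} and the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decay}]
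The general bounds are read off from \eqref{eq:exp.v}--\eqref{eq:dRp} and
\eqref{eq:fs.decay}. If $\Phi_\perp=0$, the same formulas give
$|u_\perp|+|\nabla u_\perp|\lesssim\jb x^{-3}$. Then
$|\FF_\perp|+|\nabla\FF_\perp|\lesssim\jb x^{-4}$ by \eqref{eq:Fperp}, and
Lemma~\ref{lem:conv}(ii) yields $|w_\perp|+|\nabla w_\perp|\lesssim\jb x^{-4}$. By
Lemma~\ref{lem:lin}, this bounds $\cR_\perp$ and $\nabla\cR_\perp$, and hence
$\nabla v_\perp$, as claimed.
\end{proof}

We end with the two examples, which are not needed for Theorem~\ref{thm:main}.
The first uses Finn's fixed-point construction \cite{Finn}, and the second
Serrin's potential flows \cite{Serrin}. Higher-order terms of steady flows are
studied systematically in \cite{Sazonov}; we only need a lower bound along one
ray.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(a) Take $\psi\in C_0^\infty(\R^3)$ with $\int\psi=1$, and let $f=c\psi\zeta$ with
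$c>0$ small. By Lemma~\ref{lem:conv}(i), the map
$v\mapsto\Gamma_0\star(f-v\cdot\nabla v)$ is a contraction on a small ball for the
norm $\sup(d^2|v|+d^3|\nabla v|)$. Its fixed point is a steady solution in $\R^3$,
smooth by elliptic regularity. The restriction to $\Omega$ is a regular weak
solution, and the divergence theorem in $\R^3\setminus\overline\Omega$ gives
$\cF=\int_{\R^3}f\,\dd y=c\zeta$.

The function $\phi=e^{-s_\zeta/\nu}/(4\pi\nu|x|)$ solves
$-\nu\Delta\phi-\zeta\cdot\nabla\phi=\delta$. We have
\[
\Gamma_0\zeta=\phi\zeta+\nu\nabla\phi+P,
\]
because both sides vanish at infinity and solve the steady Oseen system with
force $\zeta\delta$ and pressure $\zeta\cdot P$. Since
$|\nabla s_\zeta|^2=\lambda s_\zeta/|x|$, we have $\phi\lesssim d^{-2}$ and
$|\nabla\phi|\lesssim d^{-3}$ outside $B_1$. Theorem~\ref{thm:main} thus gives
$v=c\phi\zeta+O(d^{-3}\log_+|x|+|x|^{-2})$. As
$d^{-2}\jb x^{-2}\le d^{-5}+\jb x^{-10/3}$, it follows that
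\begin{equation}\label{eq:FL1}
\FF-c^2\phi^2\,\zeta\otimes\zeta\in L^1(\R^3).
\end{equation}

We evaluate $w=\nabla\Gamma_0\star\FF$ at $x=\tau\ee_1$ for large $\tau$, where
$d(x)\approx\tau$. On $\{y_1\ge\tau/2\}$ we have $|\FF(y)|\lesssim|y|^{-4}$. By
H\"older's inequality with $\nabla\Gamma_0\in L^{7/5}$, this set contributes
$O(\tau^{-22/7})$. For $y_1<\tau/2$ we have
$|\nabla\Gamma_0(x-y)|\lesssim(\tau+|x-y|)^{-3}$ by Lemma~\ref{lem:d}(b). Using
\eqref{eq:fubini} for $|y|>\tau/2$ and \eqref{eq:FL1} for $|y|\le\tau/2$, we
obtain
\[
w(x)=c^2\lambda\int_{|y|\le\tau/2}\partial_1(\Gamma_0\zeta)(x-y)\,\phi(y)^2\,\dd y
+O(\tau^{-3}).
\]
At the points $z=x-y$ in this integral, the derivatives of $\phi$ are
exponentially small in $\tau$, and $z_1^2\ge\frac34|z|^2$. Hence
\[
-\partial_1P_1(z)=\frac{3z_1^2-|z|^2}{4\pi|z|^5}\gtrsim\tau^{-3}.
\]
Moreover, $\int_{|y|\le\tau/2}\phi^2\,\dd y\gtrsim\log\tau$, since
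$\phi\gtrsim|y_1|^{-1}$ on $\{y_1\le-1,\ |y'|^2\le|y_1|\}$. Therefore
$-w_1(x)\gtrsim\tau^{-3}\log\tau$, whereas $\cR^V_0(x)=O(\tau^{-3})$. This is the
lower bound for $\cR_0=\cR^V_0-w$. The assertion on $\nabla\cR_0$ follows by
integrating along the ray from infinity.

(b) Let $h=\partial_1\partial_2E$, and let $a\in\bigcap_{r<\infty}W^{1,r}(\torus)$
have an unbounded derivative. Then
\[
v=a\nabla h,\qquad p=-a'h+a\,\zeta\cdot\nabla h-\tfrac12a^2|\nabla h|^2
\]
is a regular weak solution with $f=0$. For almost every $t$ we have
$p=O(|x|^{-3})$, while $\fR=o(|x|^{-2})$ along every ray other than $W$. Hence
$p_\infty$ and the coefficients of $E$ and $P$ in \eqref{eq:exp.p} vanish, and
$\fR=p$. This function is essentially unbounded in $t$ wherever $h(x)\ne0$.
\end{proof}

\end{document}
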